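\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\fork}{\operatorname{fork}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\hittingset}{\textsc{Hitting Set}}

\begin{document}

\title{A Short Proof of Small $\eps$-Nets for Guarding Simple Galleries\\ from the Perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of King and Kirkpatrick that, for vertex or perimeter guards in a simple polygon, $\eps$-nets of size $O(\frac1\eps\log\log\frac1\eps)$ can be built in polynomial time. We bisect the perimeter repeatedly and place guards where shortest paths between the cut points diverge. The analysis consists of one geometric lemma, which does not involve the hierarchy, and one walk down a binary tree. It needs no general position assumption, and it gives the stronger bound $O(\frac1\eps(\log\log\log\frac1\eps)^3)$. The reweighting technique of Br\"onnimann and Goodrich then yields an $O((\log\log\log\opt)^3)$-approximation algorithm for any finite set of potential guards on the perimeter that includes the vertices.
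\end{abstract}

\section{Introduction}

\subsection{The art gallery problem}

An art gallery problem asks for few guards that together see a given room. Here the room is a closed simple polygon $P$ with $n$ vertices, vertex set $V(P)$ and boundary $\partial P$. Two points $x,y\in P$ \emph{see} each other if the segment $xy$ lies in $P$. A set of guards \emph{guards} $T\subseteq P$ if each point of $T$ sees one of them. We consider \emph{vertex guards}, chosen from $V(P)$, and \emph{perimeter guards}, chosen from $\partial P$.

Minimizing the number of guards is NP-hard \cite{LL86} and APX-hard \cite{Eid98}. Ghosh \cite{Gho87} gave an $O(\log n)$-approximation for vertex guards. Visibility in simple polygons has bounded VC-dimension \cite{KM97,Val98} (see \cite{AH26} for the exact value), and this improves the factor to $O(\log\opt)$. King and Kirkpatrick \cite{KK11}, building on \cite{Kir00}, reached $O(\log\log\opt)$ by constructing smaller $\eps$-nets. Kirkpatrick \cite{Kir15} later corrected that net finder, simplified its analysis and extended it to multiple coverage, with the same bound. A preprint of Bhattacharya, Ghosh and Pal \cite{BGP17} announces a constant approximation factor for vertex guards by a different method, based on link distance rather than nets.

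Our contribution is a different net whose hierarchy can be analysed without further geometry. King and Kirkpatrick divide the perimeter according to a tree with doubly exponential branching factors, and place guards between \emph{sibling} fragments. The number of fragments seen by an unguarded point may then grow with the depth. To control this growth, they track tangent lines from level to level through six types of fragments (we refer to the arXiv version of \cite{KK11}). We use a binary tree and place guards for fragments along a common \emph{path}. The fragments hanging off a path belong to an ordinary subdivision of the perimeter, so a lemma about ordinary subdivisions is all we need. The price is a large constant factor, which we do not try to reduce.

Several ingredients are borrowed. The hierarchical division of the perimeter comes from \cite{KK11}. So does the form of Lemma~\ref{lem:flat}, which says that an unguarded point sees $O(1)$ fragments, although our guards and our proof are different. These guards are the familiar corners of geodesic triangles \cite{PSR89}. Lemma~\ref{lem:helper} is folklore on visibility polygons (see \cite{Gho07} for background), and we prove it so that degenerate positions are covered. Following the heavier child is a standard device \cite{ST83}. So is cutting a tree into layers of rapidly shrinking height, which is used for range queries \cite{AS87} and has close relatives in the construction of weak $\eps$-nets for points in convex position \cite{CEG95,AKNSS08}.

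\subsection{Guarding as a \hittingset{} problem}

\subsubsection{The set system}

Let $G$ be the set of potential guard locations, with $V(P)\subseteq G\subseteq\partial P$. For $x\in P$ let $S_x$ be the set of points of $G$ that see $x$. A subset of $G$ guards $T$ exactly when it meets $S_x$ for every $x\in T$.

Either $G$ is finite and carries nonnegative weights $w$, or $G=\partial P$ and $w$ is a finite Borel measure. In the second case, statements about running time assume that the weight and the weighted median of an arc can be computed in polynomial time. We always take $w(G)>0$.

\subsubsection{$\eps$-Nets}

For $0<\eps\le1$, an \emph{$\eps$-net} is a subset of $G$ that meets every $S_x$ with $w(S_x)\ge\eps\, w(G)$. The following statement contains Theorem~1 of \cite{KK11}. Logarithms are binary, and iterated logarithms in asymptotic bounds are taken to be at least $1$.

\begin{thm}\label{thm:main}
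For vertex guards or perimeter guards in a simple polygon, there is an $\eps$-net of size
\[
O\!\left(\frac1\eps\Bigl(\log\log\log\frac1\eps\Bigr)^{3}\right),
\qquad\text{and hence of size}\qquad
O\!\left(\frac1\eps\log\log\frac1\eps\right).
\]
It can be built deterministically, in time polynomial in $n$ and $|G|$ if $G$ is finite, and in time polynomial in $n$ and $1/\eps$ if $G=\partial P$.
\end{thm}

Section~\ref{sec:cubic} contains the geometric half of the proof, which by itself gives nets of size $O(1/\eps^3)$. Section~\ref{sec:hier} contains the combinatorial half.

\subsubsection{From $\eps$-nets to approximation}

A \emph{verifier} for $T$ takes a set of guards and returns a point of $T$ that none of them sees, or reports that there is no such point. A polynomial-time verifier exists when $T$ is $P$, $\partial P$, or any given finite union of points, segments and polygons: compare $T$ with the union of the guards' visibility regions.

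\begin{cor}\label{cor:main}
Let $G$ be finite with $V(P)\subseteq G\subset\partial P$, and let $T\subseteq P$ be a nonempty set with a polynomial-time verifier. Let $\opt$ be the least number of points of $G$ that guard $T$. In polynomial time one can find $O(\opt\cdot(\log\log\log\opt)^3)$ points of $G$ that guard $T$.
\end{cor}

\section{The Main Algorithm}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} by the method of Br\"onnimann and Goodrich \cite{BG95}, just as in \cite{KK11}. We recall the argument.

For $k=1,2,4,\dots$ in turn, set all weights to $1$ and repeat the following step up to $\lfloor4k\log|G|\rfloor+1$ times. Build a $\frac1{2k}$-net and pass it to the verifier. If it guards $T$, output it and stop. Otherwise take the point $x$ returned by the verifier and double the weights in $S_x$.

The net misses $S_x$, so $w(S_x)<w(G)/(2k)$ before the doubling. After $s$ doublings, therefore,
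\[
w(G)\le |G|\Bigl(1+\frac1{2k}\Bigr)^s\le|G|\cdot2^{3s/(4k)}.
\]
Each doubling affects a member of a fixed optimal solution. If $k\ge\opt$, one member thus has weight at least $2^{s/k}$, and comparing the two bounds gives $s\le4k\log|G|$. So the algorithm stops with $k<2\,\opt$, and its output has the required size. The vertices guard $P$, so $\opt\le n$. Hence the number of steps and the bit length of the weights are polynomial.

\section{Building cubic nets}\label{sec:cubic}

\subsection{Cutting the Perimeter}

Let $C\subset\partial P$ be a finite nonempty set of \emph{cut points}. The \emph{fragments} of $C$ are the components of $\partial P\setminus C$, which are open arcs. A point \emph{sees} a fragment if it sees at least one of its points.

\subsection{Placing Guards at Forks}

Any two points $a,b$ of a simple polygon are joined by a unique shortest path $\pi(a,b)$ in the polygon. This path is polygonal, bends only at vertices of the polygon, and can be computed in polynomial time \cite{LP84}. We use three elementary facts, valid in every simple polygon.
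\begin{enumerate}
\item[(F1)] Two shortest paths have a connected intersection, since if both contain $y$ and $z$ then both contain $\pi(y,z)$. A segment contained in the polygon is a shortest path.
\item[(F2)] If $a,b,c,d$ lie on the boundary in this cyclic order, then every path in the polygon from $a$ to $c$ meets every path in the polygon from $b$ to $d$. This holds because the polygon is a topological disk.
\item[(F3)] The set of points seen by a given point is closed, because the polygon is closed.
\end{enumerate}

By (F1), the paths $\pi(c,a)$ and $\pi(c,b)$ coincide up to some point and never meet again. Call this last common point $\fork(c;a,b)$. Unless it is one of $a,b,c$, at least one of the two paths bends there, so it is a vertex of $P$.

\subsection{All Triples Guarding}

We place a guard at the fork of every triple of cut points, not necessarily distinct:
\[
F(C)=\{\fork(c;a,b): a,b,c\in C\}.
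\]
Thus $C\subseteq F(C)\subseteq C\cup V(P)$ and $|F(C)|\le|C|^3$.

\begin{lemma}\label{lem:flat}
A point $x\in P$ that sees no point of $F(C)$ sees at most $8$ fragments of $C$.
\end{lemma}

In particular, if $C$ consists of $O(1/\eps)$ points of $G$ and every fragment weighs less than $\eps\,w(G)/8$, then $F(C)$ is an $\eps$-net of size $O(1/\eps^3)$. The proof of the lemma uses two basic properties of visibility.

\begin{lemma}\label{lem:helper}
Suppose $x$ sees two distinct points $p$ and $q$ in a simple polygon.
\begin{enumerate}
\item[\rm(i)] If $\gamma$ is a simple polygonal path in the polygon from $p$ to $q$, and $x$ sees no other point of $\gamma$, then $p\in xq$ or $q\in xp$.
\item[\rm(ii)] The point $x$ sees all of $\pi(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose not. Then $xp$ and $xq$ are nondegenerate segments that meet only at $x$, and $x\notin\gamma$ because $x$ sees itself. These two segments and $\gamma$ form a closed curve $\Gamma$. The exterior of the polygon is connected, unbounded and disjoint from $\Gamma$, so every point around which $\Gamma$ has nonzero winding number lies in the polygon.

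The curve $\Gamma$ cuts a small disk around $x$ into two sectors whose winding numbers differ by one. Shoot a ray from $x$ into a sector with nonzero winding number. The ray must meet $\Gamma$ again, and it stays in the polygon until it first does. The point it meets is not on $xp$ or $xq$, so it is a third point of $\gamma$ seen by $x$, a contradiction.

(ii) Otherwise, by (F3), $\pi(p,q)$ has a subpath of positive length of which $x$ sees only the two ends. By (i), the segment joining these ends is part of a line of sight from $x$. By uniqueness of shortest paths the subpath is this segment, so $x$ sees all of it, a contradiction.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,line join=round]
\filldraw[fill=black!6] (0,2.7)--(0,0.6)--(1.2,0.9)--(2,-0.4)--(3.2,0.9)--(4.2,-0.4)
 --(4.8,0.9)--(5.6,1.8)--(6.8,2)--(8.2,0.2)--(10,0.6)--(10,2.7)--cycle;
\draw[dashed] (0,2)--(10,2);
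\draw[dashed] (0,2)--(3.2,0.9);
\draw[line width=1.8pt,blue] (8.2,0.2)--(6.8,2)--(5.6,1.8)--(3.2,0.9)--(2,-0.4);
\draw[line width=1.8pt,blue] (5.6,1.8)--(4.8,0.9)--(4.2,-0.4);
\fill (0,2) circle (2pt) node[left] {$x$};
\fill (2,-0.4) circle (2pt) node[below] {$a$};
\fill (3.2,0.9) circle (2pt) node[above] {$g$};
\fill (4.2,-0.4) circle (2pt) node[below] {$b$};
\fill (5.6,1.8) circle (2pt) node[below right] {$z$};
\fill (6.8,2) circle (2pt) node[above] {$p$};
\fill (8.2,0.2) circle (2pt) node[below] {$c$};
\fill (10,2) circle (2pt) node[right] {$q$};
\end{tikzpicture}
\caption{\label{fig:fork}The shortest paths from $c$ to $a$ and $b$ (bold) both pass through $p$. After they part at $z$, one of them meets $xg$. So $z$ lies on a shortest path between two points seen by $x$.}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Call a point \emph{visible} if $x$ sees it. No cut point is visible, since $C\subseteq F(C)$. Suppose that $x$ sees nine fragments, and take the first endpoint of each in clockwise order. These nine cut points alternate with visible points around $\partial P$.

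We first arrange for $x$ to lie on the boundary. If $x\in\partial P$, let $Q=P$. Otherwise cut $P$ into two simple polygons along a chord through $x$, and let $Q$ be one that contains at least five of the nine cut points. By (F1), applied to the chord, a shortest path with both ends in $Q$ stays in $Q$. Visibility and forks among points of $Q$ are therefore the same in $Q$ as in $P$, and from now on we work in $Q$.

Order $\partial Q$ linearly by walking around it from $x$. We have five cut points $a<b<c<d<e$, with a visible point between each consecutive two. Let $p$ be the last visible point before $c$, and $q$ the first visible point after $c$. They exist by (F3), and $b<p<c<q<d$. Lemma~\ref{lem:helper}(i), applied to the boundary arc from $p$ to $q$, gives $p\in xq$ or $q\in xp$. Reversing the direction of the walk exchanges these two cases, so assume $p\in xq$ (Figure~\ref{fig:fork}).

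Let $y\in\{a,b\}$, so that $x<y<p<c<q$. By (F2), $\pi(c,y)$ meets both $xp$ and $pq$. By (F1) its intersection with the segment $xq$ is connected, so it contains $p$. Thus $p$ lies on both $\pi(c,a)$ and $\pi(c,b)$, and these paths reach $p$ no later than they reach $z=\fork(c;a,b)$.

Take a visible point $g$ with $a<g<b$. By (F2), the segment $xg$ meets the path $\pi(a,z)\cup\pi(z,b)$ at some point $s$, which is visible. One of $\pi(c,a)$ and $\pi(c,b)$ then passes through $p,z,s$ in this order, so $z\in\pi(p,s)$. By Lemma~\ref{lem:helper}(ii), the point $z\in F(C)$ is visible, a contradiction.
\end{proof}

\section{Binary fragmentation}\label{sec:hier}

We now prove Theorem~\ref{thm:main}. Scale the weights so that $w(G)=1$, and write $w(A)$ for $w(A\cap G)$. Set
\[
h=h_0=\ceil{\log\tfrac1\eps}+22,\qquad
h_1=\ceil{3\log h_0},\qquad
h_2=\ceil{3\log h_1},\qquad
h_3=0 .
\]
Every integer $m\ge10$ satisfies $10\le\ceil{3\log m}\le m$, so $h_0\ge h_1\ge h_2\ge10$.

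We build a binary tree of open arcs. The root is $\partial P$ minus one vertex of $P$, and it has \emph{height} $h$. An arc $A$ of height $j>0$ and positive weight is split at its \emph{median}, the first point $s\in A$ such that the part of $A$ up to and including $s$ weighs at least $w(A)/2$. The two components of $A\setminus\{s\}$ are its children and have height $j-1$. The median lies in $G$, and each child weighs at most $w(A)/2$. So there are at most $2^{h-j}$ arcs of height $j$, and each arc of height $0$ weighs at most $2^{-h}$.

The heights $h_1$ and $h_2$ divide the tree into three layers. For $i\in\{1,2,3\}$ and an arc $A$ of height $h_i$, let $C_i(A)$ be the set of endpoints of $A$ and of its ancestors of height at most $h_{i-1}$. Each step down the tree adds one endpoint, so $|C_i(A)|\le h_{i-1}+2$. Our net is
\[
N=\{\text{endpoints of all arcs of the tree}\}\ \cup\ \bigcup_{i=1}^{3}\ \bigcup_{A\text{ of height }h_i}F(C_i(A)).
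\]

Every point of $N$ is a median or a vertex, so $N\subseteq G$. For $i=1,2$ we have $(h_{i-1}+2)^3\le2h_{i-1}^3\le2\cdot2^{h_i}$. Hence
\[
|N|\ \le\ 2^h+\sum_{i=1}^3 2^{h-h_i}(h_{i-1}+2)^3
\ \le\ 2^h\bigl(5+(h_2+2)^3\bigr)
\ =\ O\!\left(\frac1\eps\Bigl(\log\log\log\frac1\eps\Bigr)^{3}\right).
\]
The tree has $O(1/\eps)$ arcs. When $G$ is finite it also has at most $2|G|$ arcs, because the medians are distinct points of $G$. Each fork takes two shortest path computations, so $N$ is built within the stated time. The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:net}
$N$ is an $\eps$-net.
\end{lemma}

\begin{proof}
Suppose that $w(S_x)\ge\eps$ but $x$ sees no point of $N$. For an arc $A$ let $v(A)=w(S_x\cap A)$. Since $x$ sees no endpoint of an arc, the root has $v\ge\eps$, and the value of $v$ on a split arc is the sum of its values on the two children.

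Walk down from the root, always moving to a child with the larger value of $v$. The value stays positive, so the walk reaches height $0$. Let $A_h\supset A_{h-1}\supset\dots\supset A_0$ be the arcs visited. The point $x$ sees each of them. For $j<h$ let $B_j$ be the sibling of $A_j$. We always have $v(A_j)\ge v(A_{j+1})/2$, and if $x$ does not see $B_j$ then $v(A_j)=v(A_{j+1})$.

Fix $i\in\{1,2,3\}$. The arc $A_{h_i}$ and the arcs $B_j$ with $h_i\le j<h_{i-1}$ are distinct fragments of $C_i(A_{h_i})$. By Lemma~\ref{lem:flat}, $x$ sees at most eight of them, one of which is $A_{h_i}$. So $x$ sees at most $7$ of the arcs $B_j$ in each layer, and at most $21$ in all. Therefore
\[
2^{-21}\eps\ \le\ v(A_0)\ \le\ w(A_0)\ \le\ 2^{-h}\ \le\ 2^{-22}\eps,
\]
a contradiction.
\end{proof}

\section{Open problems}

\begin{itemize}
\item Do vertex and perimeter guards admit $\eps$-nets of size $O(1/\eps)$? The triple logarithm is not a barrier. For any fixed $L\ge3$, Section~\ref{sec:hier} works with $L$ layers: take $h_0=\ceil{\log\frac1\eps}+7L+1$, $h_i=\ceil{3\log h_{i-1}}$ for $0<i<L$, and $h_L=0$. The net then has size $O(\frac1\eps(\log^{(L)}\frac1\eps)^3)$, where $\log^{(L)}$ is the $L$-fold logarithm. The hidden constant grows exponentially with $L$, however, so this does not give a linear bound.

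\item Is there a similar argument for guards anywhere in $P$, the case raised in \cite{KK11}? Both halves of our proof rely on the cyclic order of the potential guards.
\end{itemize}

\end{document}
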